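\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}

\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\dfh}{\dot{\mathfrak h}}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\rk}{\mathrm k}
\newcommand{\U}{\mathcal U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\hV}{\wh V(\bm{\lambda},\bm{a})}
\newcommand{\tV}{\wt V(\bm{\lambda},\bm{a})}
\newcommand{\tVi}{\wt V^i(\bm{\lambda},\bm{a})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Loop representations of toroidal EALAs]{Complete reducibility of loop representations for toroidal extended affine Lie algebras}
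\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wt\fg(\mu)$ be the nullity two toroidal extended affine Lie algebra attached to an untwisted affine Kac-Moody algebra $\fg$ and a complex number $\mu$. Chen, Li and Tan associated a $\wt\fg(\mu)$-module $\tV$ to any weights $\lambda_1,\dots,\lambda_k$ of $\fg$ of non-zero level and any distinct non-zero complex numbers $a_1,\dots,a_k$. They decomposed it into finitely many irreducible submodules, and showed that it is integrable for dominant integral weights. We give a short proof of these results in the same generality, with no analysis of the singular vectors of $\tV$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with loop modules for the toroidal extended affine Lie algebras (EALAs) of nullity $2$. EALAs go back to Hoegh-Krohn and Torresani \cite{H-KT}, and we refer to \cite{AABGP,BGK} for their structure. They include the finite dimensional simple Lie algebras in nullity $0$ and the affine Kac-Moody algebras in nullity $1$. The toroidal EALAs $\wt\fg(\mu)$, $\mu\in\C$, are the nullity $2$ analogues of an untwisted affine algebra $\fg$.

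The model for the modules considered here is the construction of Chari and Pressley \cite{CP}. Let $V_1,\dots,V_k$ be irreducible highest weight modules for a finite dimensional simple Lie algebra $\dg$, and let $a_1,\dots,a_k$ be distinct non-zero scalars. An element $t^n\ot x$ of the loop algebra acts on $V_1\ot\cdots\ot V_k\ot\C[t,t^{-1}]$ as
\[
\sum_{i=1}^k a_i^n\,x^{(i)}\ot t^n.
\]
Here and below, $T^{(i)}$ denotes an operator $T$ acting on the $i$-th tensor factor.

Billig \cite{B} constructed modules for toroidal EALAs by vertex operators. Chen, Li and Tan \cite{CLT1} combined the two constructions and obtained a $\wt\fg(\mu)$-module
\[
\tV=\hV\ot\C[t_1,t_1^{-1}],\qquad
\hV=V_{\bar\ff}(\bar\lambda_1)\ot\cdots\ot V_{\bar\ff}(\bar\lambda_k).
\]
The $\lambda_i$ are arbitrary weights of $\fg$ of non-zero level, and the $V_{\bar\ff}(\bar\lambda_i)$ are irreducible highest weight modules for a Virasoro-affine algebra $\bar\ff$. Their main theorem \cite[Theorem 4.5]{CLT1} states that $\tV$ is completely reducible, and that the eigenspaces of an explicit automorphism of finite order are its irreducible components. It rests on the irreducibility of $\hV$ under a subalgebra $\wh\fg(\mu)$ of codimension one \cite[Theorem 4.2]{CLT1}. They also prove that $\tV$ is integrable when the $\lambda_i$ are dominant integral \cite[Proposition 4.7]{CLT1}. These modules were later used in the classification of irreducible integrable $\wt\fg(\mu)$-modules \cite{CLT2}.

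The only earlier proof we know is that of \cite{CLT1}. It first rewrites Billig's fields by operator product expansions and the quasi-associativity of normally ordered products. It then introduces truncations of the resulting operators and solves three families of linear systems on pure tensors, which shows that the highest weight vector generates $\hV$. The three families are solved a second time to find all singular vectors, and this description is used both for $\hV$ and for $\tV$. Integrability is deduced from the Segal-Sugawara construction.

We prove all three results by a shorter route. Given a submodule $W$ of $\hV$, we consider all linear operators on the $i$-th factor which preserve $W$. They form an associative algebra which is closed under pointwise finite sums. Billig's fields are polynomial in the exponent of $t_1$, and their constant and linear terms show that this algebra contains the action of $\bar\ff$. By the density theorem it contains every operator, so $W$ is zero or everything. Thus there are no truncated operators to introduce, and no singular vectors to find in $\hV$ or $\tV$. In addition, one commutator replaces the rewriting of Billig's fields, and integrability is read off from the weights. The only result on EALAs that we quote is the existence of Billig's action, which is needed to define the modules. We do not use its irreducibility.

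Several ingredients are borrowed. The independence of the functions $n^sa^n$ (Lemma \ref{sep}) is classical, and a determinant form is given in \cite[Lemma 2.1]{BZ}. The idea of using it to recover the generators of $\bar\ff$ is due to \cite{CLT1}. Separating the actions on the factors of a tensor product, and then applying the density theorem, is a familiar method; compare \cite[Section 4.7]{FHL} and \cite{L}. The passage from $\hV$ to $\tV$ follows the pattern of \cite{C,CP,CLT1}, and we include direct proofs of the facts it requires.

The paper is arranged as follows. Section 2 fixes the notation for $\wt\fg(\mu)$. Section 3 recalls Billig's action and records the properties that we need. In Section 4 we state the irreducibility of $\hV$ as Theorem \ref{irr}, and prove complete reducibility (Theorem \ref{com}) and integrability (Proposition \ref{integ}). Theorem \ref{irr} is proved in Section 5.

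All vector spaces are over $\C$. We write $\N$ for the non-negative integers, $\C^\times$ for $\C\setminus\{0\}$, and $\U(\cdot)$ for a universal enveloping algebra.

\section{The toroidal EALA $\wt\fg(\mu)$}

In this section we define the Lie algebras involved, in the notation of \cite{CLT1}.

Let $\dg$ be a finite dimensional simple Lie algebra with Cartan subalgebra $\dfh$ and normalized invariant form $\langle\cdot,\cdot\rangle$. Put $\mathcal R=\C[t_0^{\pm1},t_1^{\pm1}]$, $\rd_i=t_i\frac{\partial}{\partial t_i}$, and $t^{\bm m}=t_0^{m_0}t_1^{m_1}$ for $\bm m\in\Z^2$. Let $\mathcal K$ be the quotient of $\mathcal R\rk_0\oplus\mathcal R\rk_1$ by the span of the elements $m_0t^{\bm m}\rk_0+m_1t^{\bm m}\rk_1$. We omit the tensor sign in elements of $\mathcal R\ot\dg$. For $\mu\in\C$, the space $(\mathcal R\ot\dg)\oplus\mathcal K\oplus\mathcal R\rd_0\oplus\mathcal R\rd_1$ is a Lie algebra in which $\mathcal K$ commutes with $(\mathcal R\ot\dg)\oplus\mathcal K$ and
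\begin{align*}
[t^{\bm m}x,t^{\bm n}y]&=t^{\bm m+\bm n}[x,y]+\langle x,y\rangle\sum_{p=0,1}m_pt^{\bm m+\bm n}\rk_p,\\
[t^{\bm m}\rd_i,t^{\bm n}x]&=n_it^{\bm m+\bm n}x,\\
[t^{\bm m}\rd_i,t^{\bm n}\rk_j]&=n_it^{\bm m+\bm n}\rk_j+\delta_{i,j}\sum_{p=0,1}m_pt^{\bm m+\bm n}\rk_p,\\
[t^{\bm m}\rd_i,t^{\bm n}\rd_j]&=n_it^{\bm m+\bm n}\rd_j-m_jt^{\bm m+\bm n}\rd_i+\mu n_im_j\sum_{p=0,1}n_pt^{\bm m+\bm n}\rk_p,
\end{align*}
for $x,y\in\dg$. Let $\wh\fg(\mu)$ be the subalgebra spanned by $\mathcal R\ot\dg$, $\mathcal K$, $\rd_0$ and the elements
\[
\hat\rd(m,n)=mt_0^mt_1^n\rd_1-nt_0^mt_1^n\rd_0+n\mu(m+1)t_0^mt_1^n\rk_0,\qquad m,n\in\Z.
\]
The toroidal EALA of nullity $2$ is $\wt\fg(\mu)=\wh\fg(\mu)\oplus\C\rd_1$. We write $\wh\fg(\mu)_n$ for the eigenspace of $\operatorname{ad}\rd_1$ in $\wh\fg(\mu)$ with eigenvalue $n$.

The subalgebra $\wh\fg(\mu)_0$ contains the affine Kac-Moody algebra
\[
\fg=(\C[t_0,t_0^{-1}]\ot\dg)\oplus\C\rk_0\oplus\C\rd_0,
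\]
with Cartan subalgebra $\fh=\dfh\oplus\C\rk_0\oplus\C\rd_0$. Let $\Pi$ be the standard set of simple roots of $\fg$, let $\Gamma_+=\sum_{\al\in\Pi}\N\al$, and let $P_+\subset\fh^*$ be the set of dominant integral weights.

The Cartan subalgebra of $\wt\fg(\mu)$ is $\wt\fh=\fh\oplus\C\rk_1\oplus\C\rd_1$. The non-isotropic root vectors are the elements $t_0^mt_1^nx$ with $x$ a root vector of $\dg$, and their $\fh$-weights are real roots of $\fg$. A $\wt\fg(\mu)$-module is \emph{integrable} if $\wt\fh$ acts diagonally on it and these elements act locally nilpotently.

For $n\ne0$ we have $t_1^n\rk_1=0$. Hence there is a linear isomorphism $h\mapsto h[n]$ from $\fh$ onto the centralizer of $\fh$ in $\wh\fg(\mu)_n$, given by
\[
x[n]=t_1^nx\quad(x\in\dfh),\qquad \rk_0[n]=t_1^n\rk_0,\qquad \rd_0[n]=-\tfrac1n\,\hat\rd(0,n).
\]

\section{The Virasoro-affine algebra and Billig's representations}

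In this section we recall Billig's action and show that it commutes with $t_1$.

Let $\dot\ff=\dg\oplus\C\rk_1\oplus\C\rd_1$, with $\rk_1$ and $\rd_1$ central. Extend the form so that $\rk_1,\rd_1$ are isotropic and orthogonal to $\dg$, and $\langle\rd_1,\rk_1\rangle=1$. The Virasoro-affine algebra $\bar\ff$ is spanned by elements $x(m)$ and $L(m)$, for $x\in\dot\ff$ and $m\in\Z$, and by central elements $\rk_0,\rk_v$, with
\begin{gather*}
[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}\langle x,y\rangle\rk_0,\qquad [L(m),x(n)]=-nx(m+n),\\
[L(m),L(n)]=(m-n)L(m+n)+\tfrac{m^3-m}{12}\delta_{m+n,0}\rk_v.
\end{gather*}
It contains $\fg$, with $t_0^mx=x(m)$ and $\rd_0=-L(0)$. Relative to $\fh$ it has the same roots as $\fg$, with finite multiplicities, and so $\bar\ff=\bar\ff_-\oplus\bar\ff_0\oplus\bar\ff_+$.

Fix $\lambda\in\fh^*$ with $c=\lambda(\rk_0)\ne0$. Extend it to $\bar\lambda\in\bar\ff_0^*$ by $\rk_v\mapsto24\mu c$ and $\rk_1(0),\rd_1(0)\mapsto0$. Let $V=V_{\bar\ff}(\bar\lambda)$ be the irreducible $\bar\ff$-module of highest weight $\bar\lambda$, with highest weight vector $v_{\bar\lambda}$.

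Put $x(z)=\sum_m x(m)z^{-m-1}$ and $L(z)=\sum_m L(m)z^{-m-2}$. A \emph{field} on a space $M$ is a linear map $M\to M((z))$. For a field $a(z)$, let $a(z)_-$ and $a(z)_+$ be its parts with non-negative and with negative powers of $z$, respectively. If $a(z)$ and $b(z)$ are fields, then so is
\[
\no{a(z)b(z)}=a(z)_-b(z)+b(z)a(z)_+.
\]

Let $U$ be the irreducible highest weight module for $\fg+\sum_m\C L(m)+\C\rk_v$ with highest weight $\lambda$ and $\rk_v=24\mu c-2$, and write $L_U(z)$ for its Virasoro field. Let $F=\C[\rk_1(-j),\rd_1(-j)\mid j\ge1]$ be the Fock space of level $c$. Then $U\ot F\ot\C[t_1,t_1^{-1}]$ is an $\bar\ff$-module on which
\begin{equation}\label{fock}
\rk_1(0)=0,\qquad \rd_1(0)=t_1\frac{\partial}{\partial t_1},\qquad L(z)=L_U(z)+\frac1c\,\no{\rd_1(z)\rk_1(z)},
\end{equation}
and $\rk_v=24\mu c$. Its submodule $U\ot F\ot1$ is irreducible. Indeed, a subspace stable under all $\rk_1(j)$ and $\rd_1(j)$ has the form $U'\ot F$, and by \eqref{fock} it is stable under $\bar\ff$ only if $U'$ is a submodule of $U$. Comparing highest weights, we may identify $U\ot F$ with $V$. For $n\in\Z$, set
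\[
E^\pm(n,z)=\exp\Big(\mp\frac nc\sum_{j\ge1}\frac{\rk_1(\pm j)}{j}z^{\mp j}\Big),\qquad E(n,z)=E^-(n,z)E^+(n,z),
\]
and $Y(n,z)=E(n,z)t_1^n$. The next theorem is the case $N=1$ of \cite[Theorem 5.4]{B}, where our $\rk_1$, $\rd_1$, $t_1$ are written $cu_1$, $v_1$, $e^{u_1}$.

\begin{thm}[Billig]\label{billig}
The space $V\ot\C[t_1,t_1^{-1}]$ is a $\wt\fg(\mu)$-module on which $\rd_0\mapsto-L(0)$, $\rd_1\mapsto\rd_1(0)$ and, for $n\in\Z$ and $x\in\dg\oplus\C\rk_1$,
\begin{align*}
\sum_m t_0^mt_1^n\rk_0\,z^{-m}&\mapsto cY(n,z),\qquad\quad
\sum_m t_0^mt_1^nx\,z^{-m-1}\mapsto x(z)Y(n,z),\\
\sum_m\hat\rd(m,n)z^{-m-2}&\mapsto n\,\no{L(z)Y(n,z)}-(z^{-1}+\partial_z)\,\no{\rd_1(z)Y(n,z)}\\
&\qquad+n^2(\mu-c^{-1})\big(\partial_z\rk_1(z)\big)Y(n,z).
\end{align*}
\end{thm}

\begin{prpt}\label{descend}
In Theorem \ref{billig}, the action of $\wh\fg(\mu)$ commutes with multiplication by $t_1$. Hence there is a representation $\rho_\lambda$ of $\wh\fg(\mu)$ on $V$ such that
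\[
g.(v\ot t_1^l)=\rho_\lambda(g)v\ot t_1^{l+n}\qquad\text{for } g\in\wh\fg(\mu)_n,\ v\in V,\ l\in\Z.
\]
\end{prpt}

\begin{proof}
By \eqref{fock},
\begin{equation}\label{tcomm}
[\rd_1(z),t_1]=z^{-1}t_1,\qquad [L(z),t_1]=c^{-1}z^{-1}\rk_1(z)t_1.
\end{equation}
In particular $t_1$ commutes with $L(0)$, so only the last field of Theorem \ref{billig} needs checking. Its commutator with $t_1$ is
\[
\Big(\frac nc z^{-1}\rk_1(z)Y(n,z)-(z^{-1}+\partial_z)\big(z^{-1}Y(n,z)\big)\Big)t_1,
\]
which vanishes because $\partial_zY(n,z)=\frac nc\rk_1(z)Y(n,z)$.
\end{proof}

This is the representation used in \cite{CLT1}, which is likewise obtained from Billig's action by removing the factor $t_1^n$. Applying Theorem \ref{billig} to $V\ot1$, we get the following identities of fields on $V$:
\begin{equation}\label{rho}
\begin{aligned}
\sum_m\rho_\lambda(t_0^mt_1^n\rk_0)z^{-m}&=cE(n,z),\\
\sum_m\rho_\lambda(t_0^mt_1^nx)z^{-m-1}&=x(z)E(n,z),\\
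\sum_m\rho_\lambda(\hat\rd(m,n))z^{-m-2}&=n\,\no{L(z)E(n,z)}-(z^{-1}+\partial_z)\,\no{\rd_1(z)E(n,z)}\\
&\qquad+n^2\kappa(z)E(n,z).
\end{aligned}
\end{equation}
Here $\kappa(z)=(\mu-c^{-1})\partial_z\rk_1(z)+c^{-1}(z^{-1}\rk_1(z))_-$. Its second term comes from moving $L(z)_-$ past $t_1^n$ by \eqref{tcomm}. Since $E(0,z)=1$, the actions of $\fg$ on $V$ through $\rho_\lambda$ and through $\bar\ff$ agree. We need two more consequences of \eqref{rho}.

\begin{lemt}\label{poly}
Let $m\in\Z$ and $x\in\dg\oplus\C\rk_1$. On each vector of $V$, the operators $\rho_\lambda(t_0^mt_1^nx)$ and $\rho_\lambda(\hat\rd(m,n))$ depend polynomially on $n$. Their expansions in increasing powers of $n$ begin with
\begin{align*}
\rho_\lambda(t_0^mt_1^nx)&=x(m)+\cdots,\\
\rho_\lambda(\hat\rd(m,n))&=m\,\rd_1(m)+n\Big(L(m)-\frac mc\sum_{j\ne0}\frac1j\,\no{\rd_1(m-j)\rk_1(j)}\Big)+\cdots.
\end{align*}
Here the colons mean that $\rd_1(m-j)$ acts first if $m-j\ge0$, so that the sum over $j$ is finite on each vector.
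\end{lemt}

\begin{proof}
Regard $n$ as an indeterminate. As $\rk_1(j)$ lowers the $L(0)$-degree by $j$, each $E^+(n,z)v$ is a polynomial in $n$ and $z^{-1}$. Each coefficient of the power series $E^-(n,z)$ is a polynomial in $n$. So $E(n,z)$ is a field on $V[n]$, and therefore so are the right hand sides of \eqref{rho}. For the expansions, substitute $E(n,z)=1-\frac nc\sum_{j\ne0}\frac1j\rk_1(j)z^{-j}+\cdots$ and use $-(z^{-1}+\partial_z)z^{-m-1}=mz^{-m-2}$.
\end{proof}

\begin{lemt}\label{top}
For $h\in\fh$ and $n\ne0$, one has $\rho_\lambda(h[n])v_{\bar\lambda}=\lambda(h)v_{\bar\lambda}$.
\end{lemt}

\begin{proof}
Write $v=v_{\bar\lambda}$. Since $h[n]$ commutes with $\fh$, it preserves the line $\C v$, so we may compute modulo $\bar\ff_-V$. Then a leftmost factor $E^-(n,z)$ may be dropped, and a term beginning with $L(z)_-$ or $\rd_1(z)_-$ vanishes. The operator $E^+(n,z)$ fixes $v$ and $L(z)_+v$, whose coefficients lie in $U\ot1$. Moreover $\rd_1(z)_+v=0$ and $\kappa(z)v\equiv0$, and both $x(z)$ and $\kappa(z)$ commute with $E^-(n,z)$. Hence, for $x\in\dfh$, the three fields in \eqref{rho} send $v$ to
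\[
cv,\qquad x(z)v\equiv\lambda(x)z^{-1}v,\qquad nL(z)_+v\equiv-n\lambda(\rd_0)z^{-2}v,
\]
respectively. The terms with $m=0$ give the assertion.
\end{proof}

\section{Decomposition of the loop representations}

In this section we define $\tV$ and prove the main results. Fix $\bm\lambda=(\lambda_1,\dots,\lambda_k)\in(\fh^*)^k$ with all $\lambda_i(\rk_0)\ne0$, and $\bm a=(a_1,\dots,a_k)\in(\C^\times)^k$ with distinct entries. Write $V_i=V_{\bar\ff}(\bar\lambda_i)$ and $\rho_i=\rho_{\lambda_i}$.

The space $\hV=V_1\ot\cdots\ot V_k$ is a $\wh\fg(\mu)$-module, on which $g\in\wh\fg(\mu)_n$ acts as
\begin{equation}\label{act}
\sum_{i=1}^k a_i^n\,\rho_i(g)^{(i)}.
\end{equation}
The loop space $\tV=\hV\ot\C[t_1,t_1^{-1}]$ is then a $\wt\fg(\mu)$-module, with
\[
g.(v\ot t_1^l)=(g.v)\ot t_1^{l+n},\qquad \rd_1.(v\ot t_1^l)=l\,v\ot t_1^l.
\]

As a $\fg$-module, $\hV$ is the usual tensor product of the $V_i$, and $\rk_1$ acts on it as zero. So its $\fh$-weight spaces $\hV_\gamma$ are finite dimensional, and the spaces $\hV_\gamma\ot t_1^l$ are the $\wt\fh$-weight spaces of $\tV$. The weights $\gamma$ lie in $\underline\lambda-\Gamma_+$, where $\underline\lambda=\sum_i\lambda_i$, and $\hV_{\underline\lambda}$ is spanned by $v_{\bm\lambda}=v_{\bar\lambda_1}\ot\cdots\ot v_{\bar\lambda_k}$.

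The proof of the next theorem is given in Section 5.

\begin{thm}\label{irr}
The only $\wh\fg(\mu)$-submodules of $\hV$ are $0$ and $\hV$.
\end{thm}

Put $\Omega_l=v_{\bm\lambda}\ot t_1^l$ and $\Lambda_n=\sum_ia_i^n\lambda_i\in\fh^*$. By Lemma \ref{top},
\begin{equation}\label{shift}
h[n].\Omega_l=\Lambda_n(h)\,\Omega_{l+n}\qquad\text{for } h\in\fh,\ n\ne0.
\end{equation}

\begin{lemt}\label{period}
The additive monoid generated by $S=\{n\in\Z\mid\Lambda_n\ne0\}$ is $r\Z$ for some $r\ge1$. A number $\zeta\in\C^\times$ satisfies $\zeta^r=1$ if and only if the pairs $(\lambda_i,\zeta a_i)$ are a permutation of the pairs $(\lambda_i,a_i)$.
\end{lemt}

\begin{proof}
The $\lambda_i$ are non-zero, so by the Vandermonde determinant $\Lambda_n$ cannot vanish for $k$ consecutive values of $n$. Thus $S$ has elements of both signs. A submonoid of $\Z$ with elements of both signs is a subgroup, which gives the first claim. Now $\zeta^r=1$ if and only if $\zeta^n=1$ for all $n\in S$, that is, if and only if $\sum_i(\zeta a_i)^n\lambda_i=\sum_ia_i^n\lambda_i$ for all $n\in\Z$. The second claim follows from the linear independence of the characters of $\Z$.
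\end{proof}

By \eqref{shift}, the centralizer of $\fh$ in $\wh\fg(\mu)$ generates from $\Omega_0$ the space $v_{\bm\lambda}\ot\C[t_1^r,t_1^{-r}]$. So $r$ is the integer denoted by the same letter in \cite{CLT1}.

Let $\varepsilon$ be a primitive $r$-th root of unity. By Lemma \ref{period}, there is a permutation $\sigma$ of $\{1,\dots,k\}$ with $a_{\sigma(i)}=\varepsilon a_i$ and $\lambda_{\sigma(i)}=\lambda_i$. All its cycles have length $r$, so $r$ divides $k$. Define $P(v_1\ot\cdots\ot v_k)=v_{\sigma(1)}\ot\cdots\ot v_{\sigma(k)}$. Then $P^r=1$ and $PT^{(\sigma(i))}=T^{(i)}P$, so \eqref{act} gives $Pg=\varepsilon^ngP$ for $g\in\wh\fg(\mu)_n$. Therefore
\[
\sigma(v\ot t_1^l)=\varepsilon^{-l}\,Pv\ot t_1^l
\]
defines an automorphism of the $\wt\fg(\mu)$-module $\tV$ with $\sigma^r=1$. (The arXiv version of \cite{CLT1} prints the factor as $\varepsilon^l$. The exponent $-l$ is the one for which $\sigma$ commutes with the action.) Its eigenspaces give a decomposition into submodules
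\begin{equation}\label{dec}
\tV=\bigoplus_{i=0}^{r-1}\tVi,\qquad \tVi=\ker(\sigma-\varepsilon^{-i}).
\end{equation}
Since $Pv_{\bm\lambda}=v_{\bm\lambda}$, the vector $\Omega_l$ lies in $\tVi$ exactly when $l\equiv i\pmod r$.

We can now prove the main theorem.

\begin{thm}\label{com}
Every summand $\tVi$ in \eqref{dec} is an irreducible $\wt\fg(\mu)$-module. In particular, $\tV$ is completely reducible.
\end{thm}

\begin{proof}
The submodule $\sum_l\U(\wh\fg(\mu))\Omega_l$ is stable under $\rd_1$ and $t_1^{\pm1}$. Hence it equals $M\ot\C[t_1,t_1^{-1}]$ for a non-zero submodule $M$ of $\hV$, and by Theorem \ref{irr} it is all of $\tV$. Projecting along \eqref{dec}, we see that $\tVi$ is generated by the $\Omega_l$ with $l\equiv i\pmod r$. By \eqref{shift} and Lemma \ref{period}, it is generated by any one of them.

Let $W$ be a non-zero submodule of $\tVi$. It is the sum of its weight spaces, so its image under the $\wh\fg(\mu)$-homomorphism $v\ot t_1^l\mapsto v$ is non-zero. By Theorem \ref{irr} this image is $\hV$. Thus $\underline\lambda$ is an $\fh$-weight of $W$, and $W$ contains some $\Omega_l$. Necessarily $l\equiv i\pmod r$, so $W=\tVi$.
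\end{proof}

We turn to integrability.

\begin{prpt}\label{integ}
If all $\lambda_i$ lie in $P_+$, then $\tV$ is an integrable $\wt\fg(\mu)$-module.
\end{prpt}

\begin{proof}
We first apply to $V_i$ the standard argument for highest weight $\fg$-modules. Let $\al\in\Pi$, with Chevalley generators $e,f\in\fg$, and put $N=\lambda_i(\al^\vee)+1$. The vector $f^Nv_{\bar\lambda_i}$ is killed by $\bar\ff_\al=\C e$. It is killed by $\bar\ff_\beta$ for every other positive root $\beta$, since $N\al-\beta\notin\Gamma_+$. As $V_i$ is irreducible, this vector is zero. Since $\operatorname{ad}f$ is locally nilpotent on $\bar\ff$, it follows that $f$ is locally nilpotent on $V_i$. So is $e$, because the weights are bounded above. Thus each $V_i$, and hence $\hV$, is an integrable $\fg$-module. Its set of weights is therefore invariant under the Weyl group of $\fg$ \cite[Proposition 3.7]{K}.

Let $\gamma$ be a weight of $\hV$ and $\beta$ a real root of $\fg$. The set of integers $p$ for which $\gamma+p\beta$ is a weight is bounded on one side, and is invariant under $p\mapsto-p-\gamma(\beta^\vee)$. So it is finite. Each non-isotropic root vector of $\wt\fg(\mu)$ shifts $\fh$-weights by such a $\beta$, and is therefore locally nilpotent on $\tV$.
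\end{proof}

\section{Proof of Theorem \ref{irr}}

The proof combines Lemma \ref{poly} with two general facts. The first is the Jacobson density theorem \cite[Section 4.3]{J}: if $M$ is an irreducible module over an associative $\C$-algebra $R$ and $\End_RM=\C$, then every linear operator on $M$ agrees, on any given finite dimensional subspace, with some element of $R$. The second is the following.

\begin{lemt}\label{sep}
Let $W$ be a subspace of a vector space $M$, and let $w_{j,s}\in M$ $(1\le j\le k,\ s\in\N)$ be almost all zero. If $\sum_{j,s}a_j^nn^sw_{j,s}\in W$ for all $n\in\Z$, then every $w_{j,s}$ lies in $W$.
\end{lemt}

\begin{proof}
Passing to $M/W$, assume that $W=0$. The function $n\mapsto a_j^n\sum_sn^sw_{j,s}$ lies in the generalized $a_j$-eigenspace of the shift operator $\varphi(n)\mapsto\varphi(n+1)$. These $k$ functions have sum zero and the $a_j$ are distinct, so each of them is zero. A polynomial vanishing on $\Z$ has zero coefficients.
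\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Let $W$ be a non-zero submodule of $\hV$. Fix $i$ and consider the unital associative algebra
\[
A=\{T\in\End_\C V_i\mid T^{(i)}W\subset W\}.
\]
A tensor involves only finitely many vectors of $V_i$, so $A$ has the following property.
\begin{itemize}
\item[$(*)$] An operator which agrees on each finite dimensional subspace of $V_i$ with some element of $A$ belongs to $A$.
\end{itemize}

Fix $m\in\Z$ and $x\in\dg\oplus\C\rk_1$, and let $g(n)$ be either $t_0^mt_1^nx$ or $\hat\rd(m,n)$. By Lemma \ref{poly} we may write $\rho_j(g(n))=\sum_sn^sT_{j,s}$, where the sum is finite on each vector. For every $w\in W$ and $n\in\Z$,
\[
\sum_{j,s}a_j^nn^s\,T_{j,s}^{(j)}w=g(n).w\in W.
\]
By Lemma \ref{sep}, all $T_{i,s}$ lie in $A$.

The constant terms in Lemma \ref{poly} now show that $A$ contains all $x(m)$, including $\rk_1(m)$, and all $\rd_1(m)$; recall that $\rd_1(0)=0$ on $V_i$. By $(*)$ it contains $\sum_{j\ne0}\frac1j\no{\rd_1(m-j)\rk_1(j)}$, and so the linear term shows that it contains $L(m)$. Hence $A$ contains the image of $\U(\bar\ff)$. The $\bar\ff$-module $V_i$ is irreducible, and its endomorphisms are scalars since they preserve the highest weight line. The density theorem and $(*)$ give $A=\End_\C V_i$.

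This holds for every $i$, so $W$ is stable under all operators $T_1\ot\cdots\ot T_k$. Take $0\ne w\in W$ and functionals $\xi_i\in V_i^*$ with $(\xi_1\ot\cdots\ot\xi_k)(w)=1$. For any $v_i\in V_i$, the choice $T_i=\xi_i(\cdot)v_i$ sends $w$ to $v_1\ot\cdots\ot v_k$. Therefore $W=\hV$.
\end{proof}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola, \emph{Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. \textbf{126} (1997), no. 603.

\bibitem[BGK]{BGK} S. Berman, Y. Gao and Y. Krylyuk, \emph{Quantum tori and the structure of elliptic quasi-simple Lie algebras}, J. Funct. Anal. \textbf{135} (1996), 339--389.

\bibitem[B]{B} Y. Billig, \emph{Representations of toroidal extended affine Lie algebras}, J. Algebra \textbf{308} (2007), 252--269. Numbering as in arXiv:math/0602112.

\bibitem[BZ]{BZ} Y. Billig and K. Zhao, \emph{Weight modules over exp-polynomial Lie algebras}, J. Pure Appl. Algebra \textbf{191} (2004), 23--42.

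\bibitem[C]{C} V. Chari, \emph{Integrable representations of affine Lie algebras}, Invent. Math. \textbf{85} (1986), 317--335.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{New unitary representations of loop groups}, Math. Ann. \textbf{275} (1986), 87--104.

\bibitem[CLT1]{CLT1} F. Chen, Z. Li and S. Tan, \emph{Integrable representations for toroidal extended affine Lie algebras}, J. Algebra \textbf{519} (2019), 228--252. Numbering as in arXiv:1711.01887.

\bibitem[CLT2]{CLT2} F. Chen, Z. Li and S. Tan, \emph{Classification of integrable representations for toroidal extended affine Lie algebras}, arXiv:1803.01324.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993), no. 494.

\bibitem[H-KT]{H-KT} R. Hoegh-Krohn and B. Torresani, \emph{Classification and construction of quasisimple Lie algebras}, J. Funct. Anal. \textbf{89} (1990), 106--136.

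\bibitem[J]{J} N. Jacobson, \emph{Basic Algebra II}, 2nd ed., W. H. Freeman, New York, 1989.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[L]{L} H. Li, \emph{On certain categories of modules for affine Lie algebras}, Math. Z. \textbf{248} (2004), 635--664.

\end{thebibliography}

\end{document}
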